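\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\area}{\mathrm{area}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\mathcal{R}}

\title{A Short Proof That Recombination Connects Polygonal Subdivisions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{reconfiguration, redistricting, polygonal subdivision, recombination, spanning tree}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
A \emph{district map} divides a simple polygon into $k$ connected polygons, and a \emph{recombination} redraws the border between two adjacent districts without changing their areas. Akitaya, Gonczi, Souvaine, T\'oth, and Weighill (ESA 2023) proved that two maps with matching areas and at most $n$ vertices are connected by $(\log n)^{O(\log k)}$ recombinations, through maps with $n^{k^{O(1)}}$ vertices. We give a short, self-contained proof of their theorem, for any nonnegative integrable population density. The proof improves the bounds to $O(k^3\log n)$ recombinations and $O(kn^2)$ vertices, which answers two questions from their paper. It arranges the districts in layers around a spanning tree of a fixed triangulation, and replaces many edges of the tree at a time.
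\end{abstract}

\section{Introduction}
\label{sec:intro}

To judge whether an electoral map is a gerrymander, one often compares it with a large random sample of maps whose districts are connected and have the prescribed populations. A standard way to produce the sample is a random walk by \emph{recombination} (\emph{ReCom}) moves, each of which joins two neighbouring districts and divides their union anew~\cite{DDS}. This raises the \emph{reachability} problem: can the walk get from every map to every other, and how many moves does it need?

When districts are assembled from indivisible units, the walk can get stuck. Akitaya, Gonczi, Souvaine, T\'oth, and Weighill~\cite{AGSTW} showed that this never happens if districts may be arbitrary polygons. Their main theorem connects any two $k$-district maps with matching areas and complexity at most $n$ by $(\log n)^{O(\log k)}$ moves, and bounds the complexity of the intermediate maps by $n^{k^{O(1)}}$. They asked whether each of these bounds can be made polynomial in $k$ and $n$. We give a simpler proof of the theorem, and it answers both questions affirmatively.

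\subparagraph{Related Work.}
For connected partitions of a graph, reachability under ReCom moves is PSPACE-complete. It holds for Hamiltonian graphs if district sizes are allowed enough slack~\cite{AKKST}, and for three districts in a triangular region of the triangular lattice if sizes may vary by one~\cite{Cannon}. With exact sizes, there are maps on bounded-degree triangulations that no move can change~\cite{EJV}.

In the polygonal setting, the only earlier proof we know is that of~\cite{AGSTW}. It first treats three districts in a square. It sorts them by height, keeps them connected by corridors of width zero, and removes the corridors in $O(\log n)$ rounds. A recursion on groups of districts extends this to larger $k$, with a retraction that transfers each subproblem from a square to its actual domain. Finally, a perturbation argument gives the corridors positive width while restoring the areas. The same paper proves a separate lower bound of $\Omega(\log n)$ moves for $k=3$, which we do not reprove.

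We take from~\cite{AGSTW} the plan of removing a fixed fraction of the edges of a weighted tree in each round. Its logarithmic cost recalls Hempel's bound on distances between curves on a surface~\cite{Hempel}. Spanning trees adapted to two given partitions are used in~\cite{AKKST}. Polygons are cut into pieces of prescribed areas along the dual tree of a triangulation in~\cite{AR}, and disjoint Jordan curves around trees are used for fair division in~\cite{AA}. Our Lemma~\ref{lem:cut} is a variant of the familiar decomposition of a tree into clusters with at most two boundary vertices~\cite{AHLT,Frederickson}. The proofs below do not rely on any result from these papers.

\subparagraph{Contributions.}
We prove that $O(k^3\log n)$ moves suffice, with intermediate maps of complexity $O(kn^2)$ (Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}). The simplification comes from working with maps cut out by $k-1$ \emph{disjoint closed curves}. Such curves always leave $k$ connected districts, so a move only has to keep the curves disjoint and the areas correct. We draw the curves from a family in which disjointness follows from comparing coordinates and areas are set by the intermediate value theorem (Section~\ref{sec:pre}). All $k$ districts are handled at once in the given domain, with no corridors of width zero, perturbation, retraction, or recursion.

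\section{Preliminaries}
\label{sec:pre}

We use the model of~\cite{AGSTW}. A \emph{polygon} is a compact connected planar region whose boundary consists of finitely many pairwise disjoint simple closed polygonal curves; it is \emph{simple} if there is one curve. Fix a simple polygon $\dom$ and an integrable density $\delta\colon\dom\to\mathbb{R}_{\ge0}$. Put $\area(P)=\int_P\delta$ and $W=\area(\dom)$. Euclidean area is the case $\delta=1$.

A \emph{$k$-district map} is a list of $k$ polygons, the \emph{districts}, with disjoint interiors and union $\dom$. Its \emph{complexity} is the total number of their vertices. A \emph{move} replaces two districts that share a segment by two polygons with the same union and the same respective areas, so that the result is again a map. Moves are reversible. We are given two maps $M$ and $M'$ of complexity at most $n$ that are \emph{area-compatible}: district $i$ has the same area $a_i$ in both. Every map below has these areas. Until the last paragraph of the proof of Theorem~\ref{thm:main}, we assume that $k\ge2$ and that every $a_i$ is positive.

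\subparagraph{Triangulation.}
Overlay $M$ and $M'$ and triangulate the result. This divides $\dom$ into $N=O(n^2)$ triangles, and every district of either map is a union of triangles. Let $G$ be the dual graph: its nodes are the triangles, and its edges join triangles with a common side. The area of a subgraph of $G$ is the total area of its triangles.

Choose a \emph{centre} $o_c$ in the interior of each triangle $c$. If $\area(c)>0$, choose it so that all its neighbourhoods have positive area. This is possible, since otherwise countably many sets of area zero would cover the interior of $c$.

\subparagraph{Tubes.}
For $0<t\le1$ and a triangle $c$, let $B_c(t)$ be $c$ scaled by the factor $t$ about $o_c$. For an edge $e=cc'$ of $G$, scale the common side of $c$ and $c'$ by $t$ about its midpoint, and let $B_e(t)$ be the union of the two triangles with this base and with apices $o_c$ and $o_{c'}$. Put $B_c(0)=B_e(0)=\emptyset$.

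A \emph{profile} $x$ assigns a number $x(z)\in[0,1]$ to every node and edge $z$ of $G$, in such a way that its support is a subgraph of $G$. It describes the set
\[
K(x)=\bigcup_z B_z\bigl(x(z)\bigr),
\]
and we abbreviate $\area(K(x))$ to $\area(x)$; see Figure~\ref{fig:tube}. The indicator $\one_X$ of a subgraph $X$ describes the union of the triangles of $X$. The coordinatewise maximum $x\vee y$ describes $K(x)\cup K(y)$. We write $x\prec y$ if $x(z)<y(z)$ for all $z$ in the support of $x$. A \emph{tube} is a profile whose support is a tree and whose entries are all less than $1$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[black!12] (-2.2,0)--(-0.4,0.72)--(-0.4,-0.72)--cycle;
\fill[black!12] (1.8,0)--(0.6,0.48)--(0.6,-0.48)--cycle;
\filldraw[fill=black!30] (-1,0)--(0,0.36)--(1,0)--(0,-0.36)--cycle;
\draw (-2.2,0)--(-0.4,0.72)--(-0.4,-0.72)--cycle;
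\draw (1.8,0)--(0.6,0.48)--(0.6,-0.48)--cycle;
\draw[gray] (-3,0)--(0,1.2)--(3,0)--(0,-1.2)--cycle (0,1.2)--(0,-1.2);
\fill (-1,0) circle (1.3pt) (1,0) circle (1.3pt);
\node at (-1.3,0) {\footnotesize $o_c$};
\node at (-1.8,0.85) {$c$};
\node at (1.8,0.85) {$c'$};
\end{scope}
\begin{scope}[xshift=7cm]
\filldraw[fill=black!12] (-2.6,0)--(-0.2,0.96)--(-0.2,0.528)--(0,0.66)--(0.25,0.495)--(0.25,0.9)--(2.5,0)--(0.25,-0.9)--(0.25,-0.495)--(0,-0.66)--(-0.2,-0.528)--(-0.2,-0.96)--cycle;
\filldraw[fill=black!30] (-2.2,0)--(-0.4,0.72)--(-0.4,0.216)--(0,0.36)--(0.6,0.144)--(0.6,0.48)--(1.8,0)--(0.6,-0.48)--(0.6,-0.144)--(0,-0.36)--(-0.4,-0.216)--(-0.4,-0.72)--cycle;
\draw[gray] (-3,0)--(0,1.2)--(3,0)--(0,-1.2)--cycle (0,1.2)--(0,-1.2);
\end{scope}
\end{tikzpicture}
\caption{Left: the sets $B_c$ and $B_{c'}$ (light) and $B_e$ (dark) for a tube $x$ supported on one edge $e=cc'$. Right: two tubes $x\prec y$ cut out three districts.}
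\label{fig:tube}
\end{figure}

\begin{lemma}\label{lem:tube}
Let $x$ and $y$ be profiles.
\begin{enumerate}
\item[(a)] If $x$ is a tube, then $K(x)$ is a simple polygon with $O(N)$ vertices.
\item[(b)] If $x\prec y$, then $K(x)\subset\inter K(y)$.
\item[(c)] If $x\prec y$, the support of $y$ is a tree $X$, and $\area(x)<\alpha<\area(y)$, then some tube $w$ with support $X$ satisfies $x\prec w\prec y$ and $\area(w)=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a triangle $c$ of the support, $K(x)$ consists of $B_c(x(c))$ and up to three triangles with apex $o_c$. This piece is a star-shaped simple polygon with $O(1)$ vertices. It meets $\partial c$ in one segment for each edge of the support at $c$, and that segment lies in the relative interior of the corresponding side. The pieces are glued along these segments in the pattern of a tree, so their union is a simple polygon.

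(b) For $s<t$, we have $B_c(s)\subset\inter B_c(t)$ and $B_e(s)\subset\inter B_e(t)\cup\{o_c,o_{c'}\}$, where $e=cc'$. If $x(e)>0$, then $y(c),y(c')>0$, so both centres are also interior to $K(y)$.

(c) The area of $w=(1-\lambda)x+\lambda y$ is continuous in $\lambda\in[0,1]$, because $\delta$ is integrable. Choose $\lambda\in(0,1)$ for which it equals $\alpha$. Then $x(z)<w(z)<y(z)$ for all $z$ in $X$.
\end{proof}

\subparagraph{Maps Along a Tree.}
Let $T$ be a spanning tree of $G$. Consider $k-1$ tubes with supports in $T$, any two of which are comparable under $\prec$ or have disjoint supports. A tube $x$ with support $X$ satisfies $x\prec\one_X$. So by Lemma~\ref{lem:tube}, the curves $\partial K(x)$ are pairwise disjoint simple closed curves in the interior of $\dom$, and they cut $\dom$ into $k$ polygons. A map of this form is a \emph{$T$-map}, and its district containing $\partial\dom$ is the \emph{outer} district. Erasing one curve merges two districts. Drawing a new curve in the interior of the merged region, so that the two areas are restored, completes a move.

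\section{Reconfiguration for \texorpdfstring{$k$}{k} Districts}
\label{sec:algorithm}

\subsection{Overview of the Algorithm}

The algorithm has three ingredients.
\begin{itemize}
\item \emph{Preprocessing} (Section~\ref{ssec:pre}) turns $M$ into a $T$-map and $M'$ into a $T^*$-map, for some spanning trees $T$ and $T^*$. It takes $k-1$ moves for each map.
\item \emph{Sweeps} (Section~\ref{ssec:sweep}) connect any two maps along the same tree in $O(k^2)$ moves.
\item An \emph{exchange} (Section~\ref{ssec:exchange}) is a single move, from a suitable $T$-map, that replaces at least a $1/(6k)$ fraction of the edges of $T\setminus T^*$ by edges of $T^*$.
\end{itemize}
After $O(k\log N)$ alternations of the last two, the trees agree.

\subsection{Preprocessing}
\label{ssec:pre}

We absorb the districts one at a time. The first lemma provides an order in which the boundary of the growing union never touches itself. This needs care only at points where four or more regions meet.

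\begin{lemma}\label{lem:order}
The districts of a map can be listed as $D_1,\dots,D_k$, starting with any given one, so that every union $U_j=D_1\cup\dots\cup D_j$ is a polygon.
\end{lemma}

\begin{proof}
Suppose that $U=U_j$ is a polygon and $j<k$. Form a graph $\Gamma$ on the remaining districts and the exterior of $\dom$, joining two of them if they share a segment. Call a node \emph{exposed} if it shares a segment with $U$. Some district is exposed. In its component of $\Gamma$, take a minimal tree containing all exposed nodes of the component. This tree is a single district or has a leaf other than the exterior. Either way we obtain an exposed district $D$ whose deletion does not separate the other exposed nodes of the component.

The set $U\cup D$ has connected interior. If it is not a polygon, then at some point $v$ the sets $U$ and $D$ occupy two angular sectors without a common side. Draw a simple closed curve in $\inter(U\cup D)\cup\{v\}$ that passes from one sector to the other at $v$. The two nodes whose sectors flank that of $U$ are exposed, and going around $v$ connects each of them to $D$ in $\Gamma$. They lie on opposite sides of the curve, so they are separated in $\Gamma-D$, a contradiction. Hence we can take $D_{j+1}=D$.
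\end{proof}

\begin{lemma}\label{lem:pre}
Each of $M$ and $M'$ can be turned by $k-1$ moves into a $T$-map for some spanning tree $T$ of $G$.
\end{lemma}

\begin{proof}
Number the districts as in Lemma~\ref{lem:order}. The triangles in $U_j$ induce a connected subgraph of $G$, so these subgraphs have spanning trees $T_1\subset\dots\subset T_k$. Put $x_0=0$. Before the $j$th move, $U_j$ is cut into districts $1,\dots,j$ by tubes $x_1\prec\dots\prec x_{j-1}$ supported in $T_j$. District $j$ is $U_j\setminus\inter K(x_{j-1})$, and the later districts are untouched. Lemma~\ref{lem:tube}(c) gives a tube $x_j$ with
\[
x_{j-1}\prec x_j\prec\one_{T_{j+1}}
\qquad\text{and}\qquad
\area(x_j)=\area(U_j).
\]
Recombine districts $j$ and $j+1$ into the polygons $K(x_j)\setminus\inter K(x_{j-1})$ and $U_{j+1}\setminus\inter K(x_j)$. After $k-1$ moves we have a $T_k$-map.
\end{proof}

\subsection{Sweeps}
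\label{ssec:sweep}

Fix a spanning tree $T$. As $t$ goes from $0$ to $1$, the area of $t\one_T$ grows continuously from $0$ to $W$. For $0<\alpha<W$, let $q(\alpha)$ be the tube $t\one_T$ for the \emph{largest} $t$ that gives area $\alpha$, and put $q(0)=0$. Every ordering of the districts defines a \emph{canonical} $T$-map, whose tubes are $q(\alpha)$ for the $k-1$ proper partial sums $\alpha$ of the areas.

In a sweep, the outer district travels inwards to its place in a canonical map. On the way it keeps every part of that place which it has collected so far.

\begin{lemma}\label{lem:sweep}
Any two $T$-maps are connected by at most $3\binom k2$ moves through $T$-maps.
\end{lemma}

\begin{proof}
Transposing two consecutive districts of a canonical map changes at most one tube and takes one move. So any two canonical maps are at most $\binom k2$ moves apart, and it suffices to make a given $T$-map canonical in $\binom k2$ moves.

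Suppose that $p<k-1$ of its tubes are \emph{settled}: they are $q(\alpha_1)\prec\dots\prec q(\alpha_p)$, and all other tubes, called \emph{loose}, are $\succ q(\alpha_p)$. Initially $p=0$ and $\alpha_0=0$. Let $A$ be the outer district and $a$ its area. Put $\alpha=\alpha_p$ and $r=q(\alpha+a)$. We will settle $r$ in $k-1-p$ moves; summing over $p$ then gives $\binom k2$.

First we check that every loose tube $x$ satisfies
\begin{equation}\label{eq:overlap}
\area\bigl(K(x)\cap K(r)\bigr)>\alpha .
\end{equation}
If $p=0$, the support of $x$ contains a triangle $c$ of positive area, since $K(x)$ contains a district. Both $K(x)$ and $K(r)$ contain a neighbourhood of $o_c$, which has positive area. If $p>0$, write $q(\alpha)=t\one_T$. Both $x$ and $r$ are at least $t'\one_T$ for some $t'>t$, and $\area(t'\one_T)>\alpha$ by the maximality of $t$.

We now erase the loose tubes one by one, from the outside in. We maintain a profile $y$ with support $T$, initially $\one_T$, such that $r$ and all remaining loose tubes are $\prec y$, and $A$ is the part of $K(y)$ outside the settled tubes and the remaining loose ones.

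Erase a $\prec$-maximal loose tube. This merges $A$ with the district $D$ just inside the erased curve. Let $u$ be the coordinatewise maximum of $q(\alpha)$ and the loose tubes that remain. The merged region is $K(y)\setminus\inter K(u)$, so $\area(y)=\area(u)+a+\area(D)$. If some loose tube remains, then $\area(r)=\alpha+a$ and \eqref{eq:overlap} give
\[
\area(u\vee r)=\area(u)+\area(r)-\area\bigl(K(u)\cap K(r)\bigr)<\area(u)+a<\area(y).
\]
By Lemma~\ref{lem:tube}(c), there is a tube $y'$ with support $T$ such that $u\vee r\prec y'\prec y$ and $\area(y')=\area(u)+a$. If no loose tube remains, then $u=q(\alpha)$, and we take $y'=r$, which also satisfies $u\prec y'\prec y$ and $\area(y')=\area(u)+a$. In both cases, draw $\partial K(y')$, give the inner part of the merged region to $A$, and give the outer part to $D$. This is a move to another $T$-map. Continue with $y'$ in place of $y$.

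After $k-1-p$ moves, the last tube drawn is $r$, and the other new tubes are all $\succ r$. Thus $r$ is settled, and the other new tubes are the loose tubes of the next sweep.
\end{proof}

\subsection{Exchange Move}
\label{ssec:exchange}

We show that many unwanted edges can be deleted from a tree so that two components keep almost all of the area. All districts but two then fit into these components, and a single move on the last two changes the rest of the tree.

\begin{lemma}\label{lem:cut}
Let $S$ be a nonempty set of edges of a spanning tree $T$. There is a subset $S'\subseteq S$ with $|S'|\ge|S|/(6k)$ such that two components $X,Y$ of $T-S'$ satisfy $\area(X)+\area(Y)>W-W/k$.
\end{lemma}

\begin{proof}
Root $T$ and traverse it depth first, with a clock that advances by $\area(c)$ at the first visit to each triangle $c$. An edge $e$ is descended at some time $d_e$ and ascended at some time $f_e$, and $f_e-d_e$ is the area below $e$. Partition $[0,W]$ into $m=2k+1$ consecutive intervals of length $W/m$. Say that $e$ has \emph{type} $(i,j)$ if $d_e$ lies in the $i$th interval and $f_e$ in the $j$th.

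The traversals of two edges are nested or disjoint, so there are no types $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. Hence the types with $i<j$ form a set of noncrossing sides and diagonals of a convex $m$-gon, and there are at most $2m-3$ of them. In total at most $3m-3=6k$ types occur. Let $S'$ consist of the edges of $S$ of the most frequent type $(i,j)$, and let $X$ be the component of $T-S'$ containing the root.

If $i=j$, everything outside $X$ is visited during the $i$th interval, and so has area at most $W/m$. Let $Y$ be any other component. If $i<j$, every edge of $S'$ is descended before any is ascended, so these edges lie on one path from the root. Let $e$ be the highest, $e'$ the lowest, and $Y$ the component below $e'$. The area outside $X\cup Y$ is $(d_{e'}-d_e)+(f_e-f_{e'})\le 2W/m<W/k$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that spanning trees $T$ and $T'$ both contain the vertex-disjoint trees $X$ and $Y$, where $\area(X)+\area(Y)>W-W/k$. Then some $T$-map and some $T'$-map are at most one move apart.
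\end{lemma}

\begin{proof}
Number the districts so that $a_1\le\dots\le a_k$; in particular, $a_k\ge W/k$. Put $s_j=a_1+\dots+a_j$ and $s_0=0$. Let $p$ be the largest index in $\{1,\dots,k-2\}$ with $s_p<\area(X)$, or $0$ if there is none. If $p<k-2$, then $s_{p+1}\ge\area(X)$ and $a_{p+1}\le a_{k-1}$, so
\[
s_{k-2}-s_p=(W-a_k-a_{k-1})-(s_{p+1}-a_{p+1})\le W-a_k-\area(X)<\area(Y).
\]
By Lemma~\ref{lem:tube}(c), we can therefore choose a $\prec$-chain of tubes with support $X$ and areas $s_1,\dots,s_p$, and a $\prec$-chain with support $Y$ and areas $s_{p+1}-s_p,\dots,s_{k-2}-s_p$. Either chain may be empty. These $k-2$ tubes cut out districts $1,\dots,k-2$.

Their coordinatewise maximum $u$ has area $s_{k-2}$ and satisfies $u\prec\one_T$ and $u\prec\one_{T'}$. Lemma~\ref{lem:tube}(c) gives tubes $y,y'\succ u$ of area $s_{k-1}$, with supports $T$ and $T'$ respectively. Adding $y$ to the two chains yields a $T$-map, and adding $y'$ instead yields a $T'$-map. The two maps differ only in districts $k-1$ and $k$.
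\end{proof}

\subsection{Full Reconfiguration Algorithm}

\begin{theorem}\label{thm:main}
Let $M$ and $M'$ be area-compatible $k$-district maps of complexity at most $n$ in a simple polygon, with respect to any nonnegative integrable density. Then $O(k^3\log n)$ moves transform $M$ into $M'$, and every intermediate map has complexity $O(kn^2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pre}, it suffices to connect a $T$-map to a $T^*$-map, for two spanning trees $T$ and $T^*$. While $T\ne T^*$, perform the following round. Apply Lemma~\ref{lem:cut} to the edge set $S=T\setminus T^*$, obtaining $S'$, $X$, and $Y$. Since $T^*$ is connected, edges of $T^*$ complete the forest $T-S'$ to a spanning tree $T'$. This tree contains $X$ and $Y$, and
\[
|T'\setminus T^*|=|S|-|S'|\le\Bigl(1-\frac1{6k}\Bigr)|T\setminus T^*|.
\]
Use Lemma~\ref{lem:sweep} to reach the $T$-map of Lemma~\ref{lem:exchange}, move to the $T'$-map, and replace $T$ by $T'$.

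Initially $|T\setminus T^*|<N$, so $T=T^*$ after at most $\lceil6k\ln N\rceil$ rounds. One more application of Lemma~\ref{lem:sweep} reaches the desired $T^*$-map. Each round has $O(k^2)$ moves, for a total of $O(k^3\log N)$. Every intermediate map is drawn with at most $k-1$ tubes and some edges of $M$ or $M'$, so its complexity is $O(kN+n)$. Both bounds follow from $N=O(n^2)$.

It remains to allow districts of area zero, which can occur if $\delta$ vanishes on a whole district. Fix a district of maximum area, list it first in Lemma~\ref{lem:order} for both maps, and call every other district of area zero \emph{null}. Run the construction on the non-null districts alone: when a null district's turn comes in Lemma~\ref{lem:pre}, it joins the outermost district of $U_j$ and no tube is drawn. (If only one district is non-null, there is nothing further to run.) Finitely many tubes $x$ are used, and no $K(x)$ contains a vertex of the triangulation. So in the interior of each null district of $M$ and of $M'$ we can pick a small triangle that avoids every $K(x)$, with all these triangles pairwise disjoint. Now let each null district shrink to its small triangle when its turn comes, instead of disappearing. From then on it is a hole in whichever district is outermost, and it affects no area. After the preprocessing of $M$, one extra move per null district takes it from its triangle for $M$ to its triangle for $M'$. This adds $O(k)$ moves and $O(k)$ vertices.
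\end{proof}

Theorem~\ref{thm:main} contains the main theorem of~\cite{AGSTW}, since $k\le n$ and $k^3\le(\log_2n)^{3\log_2k}$ for $n\ge4$. If $\dom$ is a square and $M'$ consists of three horizontal strips, the overlay has size $N=O(n)$. The proof then also recovers their bounds of $O(\log n)$ moves and $O(n)$ complexity for three districts.

\section{Conclusions}
\label{sec:con}

Any two area-compatible polygonal maps are connected by a sequence of moves whose length and intermediate complexity are polynomial in $k$ and $n$. The factor $\log n$ in the length cannot be removed, by the lower bound of~\cite{AGSTW} for $k=3$. We do not know the right dependence on $k$. In our bound, a factor $k^2$ comes from the sweeps and a factor $k$ from the number of rounds. It would also be interesting to know whether intermediate complexity $O(kn)$ can be achieved in every simple polygon.

\end{document}
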